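\documentclass[aps,prd,nofootinbib,notitlepage,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\rd}{{\rm d}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ind}{{\rm ind}\,}

\begin{document}

\title{Ordering and onset of angular instabilities of scalarized black holes\\
with Gauss-Bonnet and Ricci couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study even-parity perturbations with finite multipoles $l$ of static black holes (BHs) in theories containing the couplings $\xi(\phi)R_{\rm GB}^2$ and $\kappa(\phi)R$. The background has a monotonic scalar field and obeys the odd-parity, no-ghost, and radial Laplacian stability conditions, but it may violate the even-parity angular condition. We prove that the number of growing modes for each $l\geq2$ equals the number of negative directions of a static quadratic form that is linear in $l(l+1)$. If the BH is stable for $l=0$ or for $l=1$, this number cannot decrease with $l$. The instability thresholds along a branch are then strictly ordered and converge to the angular Laplacian threshold, which proves a hierarchy recently found numerically. Near a nondegenerate threshold, the growing modes $j=0,1,2,\dots$ appear at parameter distances $(2j+1)C/l+o(1/l)$, with an explicit constant $C$. The asymptotic exponent is thus 1, instead of the fitted values $0.77$--$0.83$. We express the horizon threshold and the onset law in terms of horizon data, both for arbitrary $\xi$ with $\kappa=0$ and for quadratic Gauss-Bonnet and Ricci couplings.
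\end{abstract}

\maketitle

\section{Introduction}

In General Relativity, a static and spherically symmetric vacuum black hole (BH) is fixed by its mass. A coupling $\xi(\phi)R_{\rm GB}^2$ between a scalar field $\phi$ and the Gauss-Bonnet invariant removes this uniqueness. In such Einstein-scalar-Gauss-Bonnet (EsGB) theories, small Schwarzschild BHs can scalarize spontaneously \cite{scal}. For a purely quadratic coupling the scalarized branch is radially unstable \cite{rad}. It can be stabilized by a quartic term in $\xi$ \cite{quartic}, or by a coupling $\kappa(\phi)R$ to the Ricci scalar \cite{Ricci}. The latter defines Einstein-scalar-Gauss-Bonnet-Ricci (EsGBR) theories.

Kleihaus {\it et al.} \cite{KKUB} found that radially stable BHs in EsGBR theories can have a quadrupole instability. Minamitsuji, Mukohyama, and Tsujikawa \cite{MMT} examined the opposite limit $l\gg1$. They determined numerically where the smaller squared angular speed $c_{\Omega-}^2$ of even-parity perturbations turns negative, and observed that this happens first on the horizon. They also suggested that an instability at $l=2$ should persist for larger $l$. This does not follow directly from the reduced action, whose coefficients are rational functions of $l(l+1)$.

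The most complete picture so far is due to Bl\'azquez-Salcedo {\it et al.} \cite{hier}. Their numerical spectra show that the instability starts at large $l$ and spreads to lower multipoles, in order, as the horizon value $\phi_0$ of the field increases. For three values of the Ricci coupling, they fitted the thresholds by a constant plus an inverse power of $l$, with exponents $0.768$, $0.803$, and $0.825$. They found no unstable dipole. To our knowledge, neither the ordering nor the scaling has been derived.

In this paper, we prove the ordering for general coupling functions and all multipoles $l\geq2$, including the overtones. We also derive the large-$l$ law of the thresholds together with its coefficient. The main results are Eqs.~(\ref{count}), (\ref{mono}), (\ref{order}), and (\ref{onset}). They apply to every background obeying the conditions (\ref{assume}). We do not prove the existence of these backgrounds, which are constructed numerically in Refs.~\cite{MMT,hier}.

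We use the reduced action of Refs.~\cite{KMS,KT}. Testing stability by the energy of time-symmetric data follows the idea of Refs.~\cite{HW}. Our static form generalizes the equation for static perturbations of the Schwarzschild solution \cite{RW}, and its large-$l$ limit is treated by the harmonic approximation of semiclassical analysis \cite{Simon}. Estimates of thresholds proportional to $1/l$ have been discussed for higher-dimensional Gauss-Bonnet BHs \cite{KZ}.

The plan is as follows. Section~\ref{backsec} gives the background equations. In Sec.~\ref{enesec}, we state our assumptions and construct the static form. In Sec.~\ref{countsec}, we show that it counts the growing modes. The ordering and the onset law are derived in Sec.~\ref{hiersec} and applied to the two classes of theories in Sec.~\ref{modelsec}. We conclude in Sec.~\ref{consec}.

\section{EsGB and EsGBR theories}
\label{backsec}

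In units of the reduced Planck mass, the action is
\begin{equation}
{\cal S}=\frac12\int\rd^4x\sqrt{-g}\left[U(\phi)R-\frac12(\nabla\phi)^2+\xi(\phi)R_{\rm GB}^2\right],\qquad U=1+\kappa\,,
\end{equation}
where $\xi$ and $\kappa$ are smooth and $\kappa(0)=\kappa_{,\phi}(0)=0$. We write the background as
\begin{equation}
\rd s^2=-N^2(\rho)\rd t^2+\rd\rho^2+r^2(\rho)\rd\Omega^2\,,\qquad \phi=\phi(\rho)\,.
\end{equation}
A prime denotes the derivative with respect to the proper distance $\rho$, and $\int$ without a measure means $\int_0^\infty\rd\rho$. The horizon $\rho=0$ is regular and nonextremal. Thus $N$ is odd in $\rho$ with $N'(0)=N_1>0$, while $r$ and $\phi$ are even. The horizon values of $r,\phi,U$ are $r_h,\phi_0,U_0$. At large distances, $N$, $r'$, and $\phi$ are smooth functions of $1/r$ tending to $1$, $1$, and $0$.

With $a=N'/N$ and $b=r'/r$, the sectional curvatures are
\begin{equation}
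K_{01}=-\frac{N''}{N}\,,\qquad K_{02}=-ab\,,\qquad K_{12}=-\frac{r''}{r}\,,\qquad K_{23}=\frac1{r^2}-b^2\,,
\end{equation}
where $0,1$ label the time and radial directions and $2,3$ the angular ones. We introduce
\begin{equation}
\cG=U-4a\xi'\,,\qquad \cF=U-4\xi''\,,\qquad \cH=U-4b\xi'\,,\qquad Q_{ij}=U_{,\phi}+4\xi_{,\phi}K_{ij}\,.
\end{equation}
The first three coincide with the quantities of the same name in Ref.~\cite{MMT}. The background equations are
\begin{align}
&K_{23}\cF+2K_{12}\cH=U''+2bU'+\phi'^2/4\,,\label{e0}\\
&K_{23}\cG+2K_{02}\cH=(a+2b)U'-\phi'^2/4\,,\label{e1}\\
&K_{01}\cH+K_{02}\cF+K_{12}\cG=U''+(a+b)U'+\phi'^2/4\,,\label{e2}\\
&\phi''+(a+2b)\phi'+2U_{,\phi}(K_{01}+2K_{02}+2K_{12}+K_{23})+8\xi_{,\phi}(K_{01}K_{23}+2K_{02}K_{12})=0\,.\label{e3}
\end{align}
We will often use
\begin{equation}
(N\cG)'=N(a\cF+Q_{01}\phi')\,,\qquad (r\cH)'=r(b\cF+Q_{12}\phi')\,,\qquad [Nr^2(a-b)\cH]'=-N\cF\,.
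\label{ids}
\end{equation}
The first two relations follow from the definitions, and the third is the difference of Eqs.~(\ref{e0}) and (\ref{e2}).

\section{Linear stability conditions and static energy}
\label{enesec}

\subsection{Conditions for high momentum modes}

We define
\begin{align}
&m=2b\cH+Q_{23}\phi'\,,\qquad J=b\cG+a\cH+Q_{02}\phi'\,,\qquad \Lambda=(a-b)m+\frac{2\cH}{r^2}\,,\\
&\gamma=\frac{Q_{02}}{\cH}-\frac{\cG Q_{23}}{2\cH^2}\,,\qquad
\lambda=\frac{\cH Q_{01}+\cF Q_{02}-\cG Q_{12}}{2\cF\cH}\,,\qquad
\Theta=1+\frac{4(Q_{01}Q_{02}-\cF\cH\lambda^2)}{\cG}\,,\\
&\Theta_t=1+\frac{4Q_{12}Q_{23}}{\cH}-\frac{\cF Q_{23}^2}{\cH^2}\,,\qquad
\Theta_r=1+\frac{4Q_{02}Q_{23}}{\cH}-\frac{\cG Q_{23}^2}{\cH^2}\,.
\end{align}
Equations (\ref{e0}) and (\ref{e1}) give
\begin{equation}
am=K_{23}U-2bU'+\phi'^2/4\,,\qquad am-m'=\phi'^2/2+2bm-4bQ_{12}\phi'-2b^2\cF\,.
\label{am}
\end{equation}
The no-ghost quantity of Refs.~\cite{KMS,MMT} is ${\cal K}=2{\cal P}_1-\cF$, where ${\cal P}_1=(N\cH^2/m)'/N$. By Eqs.~(\ref{ids}) and (\ref{am}), it equals $(\cH\phi'/m)^2\Theta_t$. In Appendix~\ref{AppA}, we show that the squared radial speeds are $\cG/\cF$ and $\Theta_r/\Theta_t$.

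Throughout the paper, we assume
\begin{equation}
\cF,\ \cG,\ \cH,\ \Theta_t,\ \Theta_r>0\quad(\rho\geq0)\,,\qquad r'>0\,,\quad m>0\,,\quad \phi'\neq0\quad(\rho>0)\,.
\label{assume}
\end{equation}
The first group consists of the stability conditions of Ref.~\cite{MMT} other than those on $c_{\Omega\pm}^2$. The condition $m>0$ says that the denominator of the background equations in that reference does not vanish. Under (\ref{assume}), we have $c_{\Omega+}^2>0$, and $c_{\Omega-}^2$ has the sign of $\Theta$ (see Appendix~\ref{AppA}). This sign is left free.

Equations (\ref{am}) and (\ref{ids}) imply
\begin{equation}
\Lambda(0)=\frac{3U_0}{r_h^2}\,,\qquad \left(\frac{Nr^2\cH\Lambda}{m}\right)'=N{\cal K}>0\,.
\label{Lam}
\end{equation}
Hence $r^3\Lambda$ is bounded below by a positive constant.

Let $L=l(l+1)$. We take the following facts from Refs.~\cite{KMS,KT}. For $l\geq2$, the constraint imposed by the lapse perturbation is solved locally by two free functions $\vec{\cal X}$, which are themselves local combinations of the perturbations. The reduction requires that $m$, $\cH$, $\phi'$, and $\Lambda+(L-2)\cH/r^2$ be nonzero. The action becomes
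\begin{equation}
\int\rd t\left(\int\dot{\vec{\cal X}}^t{\bm K}\dot{\vec{\cal X}}-\cV_L[\vec{\cal X}]\right),
\label{red}
\end{equation}
where $\cV_L$ is quadratic in $\vec{\cal X}$ and $\vec{\cal X}'$. The quantities $K_{11}$ and $\det{\bm K}$ are positive multiples of $L{\cal P}_1-\cF$ and $(L-2)\cF{\cal K}$. For $l=0,1$, the same structure holds with one free function.

By Eqs.~(\ref{assume}) and (\ref{Lam}), the reduction is regular and ${\bm K}$ is positive definite. We denote by $\cN_l$ the number of exponentially growing modes of (\ref{red}), at fixed azimuthal number, that are square integrable with the weight ${\bm K}$.

\subsection{Energy of static perturbations}

The gauge of Refs.~\cite{KMS,MMT} is related to the Regge-Wheeler gauge by a local and invertible radial displacement. In the latter gauge, a static perturbation $\Psi=(n,\epsilon,k,\varphi)$ takes the form
\begin{equation}
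\rd s^2=-N^2e^{2nY}\rd t^2+e^{2\epsilon Y}\rd\rho^2+r^2e^{2kY}\rd\Omega^2\,,\qquad \phi=\phi(\rho)+\varphi Y\,,
\end{equation}
where $Y$ is a normalized spherical harmonic. We write its second-order action as $-\int\rd t\,\cE_L[\Psi]$. Unless stated otherwise, perturbations are smooth and compactly supported in $0<\rho<\infty$. The field $n$ is a Lagrange multiplier. By gauge invariance, $\cV_L$ is the restriction of $\cE_L$ to the solutions of the constraint $\delta\cE_L/\delta n=0$.

The field equations are of second order, so terms with two angular derivatives carry no radial derivative. Reading them off from Eq.~(\ref{diag}), we obtain $\cE_L=\cE_0-L\int Nw$, where
\begin{equation}
w=\cH n\epsilon+\cF nk+\cG\epsilon k+\varphi(Q_{12}n+Q_{02}\epsilon+Q_{01}k)-\frac14\varphi^2\,.
\end{equation}
The spherical part $\cE_0$ is invariant under the addition of a radial displacement $\Psi_v=(av,v',bv,\phi'v)$. To describe how $w$ changes, we define
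\begin{equation}
\cR[\Psi]=\frac{(Nw_{,\epsilon})'}{N}-aw_{,n}-bw_{,k}-\phi'w_{,\varphi}\,.
\end{equation}
Equation (\ref{ids}) gives
\begin{equation}
\cR|_{\varphi=0}=\cG k'+\cH[n'+(a-b)n]-J\epsilon\,.
\label{R0}
\end{equation}
For $\Psi=\Psi_v$, we find
\begin{equation}
w_{,n}=\frac{(r\cH v)'}{r}\,,\qquad w_{,k}=\frac{(N\cG v)'}{N}\,,\qquad w_{,\epsilon}=Jv\,,\qquad \cR=-\frac{\cG v}{r^2}\,,
\label{wv}
\end{equation}
where the last equality uses the sum of Eqs.~(\ref{e1}) and (\ref{e2}). Since $w$ is quadratic, it follows that
\begin{equation}
Nw[\Psi]=Nw[\Psi-\Psi_v]-Nv\cR[\Psi]-\frac{N\cG v^2}{2r^2}+\left\{Nv\left(w_{,\epsilon}[\Psi]-\frac{Jv}2\right)\right\}'.
\label{shift}
\end{equation}
In particular, $\int N(2w-r^2\cR^2/\cG)$ is invariant under radial displacements.

The choice $v=\varphi/\phi'$ removes the scalar perturbation from $\Psi-\Psi_v$ and replaces $n,\epsilon$ by the invariants
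\begin{equation}
\hat n=n-a\varphi/\phi'\,,\qquad \hat\epsilon=\epsilon-(\varphi/\phi')'\,.
\end{equation}
It is therefore enough to compute $\cE_0$ for $\varphi=0$, which is done in Appendix~\ref{AppB}. For general $\Psi$, the result is
\begin{align}
\cE_L&=\int N\left[r^2E-\frac{r^2\cR^2}{\cG}-(L-2)w\right],\label{EL}\\
E&=\frac{\cH^2}{\cG}\left[\hat n'+(a-b)\hat n-(a+\gamma\phi')\hat\epsilon\right]^2+\frac14\Theta_r\phi'^2\hat\epsilon^2-\Lambda\hat n\hat\epsilon\,.\label{Edef}
\end{align}

\subsection{A quadratic form linear in $L$}

Let us impose $w_{,k}=0$, i.e., $\epsilon=-(\cF n+Q_{01}\varphi)/\cG$. Then $w$ depends only on the pair $X=(n,\varphi)$, and $w=-A$ with
\begin{equation}
A=\frac{\cF\cH}{\cG}\tau^2+\frac14\Theta\varphi^2\,,\qquad \tau=n+\lambda\varphi\,.
\end{equation}
With this value of $\epsilon$, we define the unconstrained form
\begin{equation}
\cI_L[X]=\int N\left[r^2E+(L-2)A\right].
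\label{IL}
\end{equation}

Now let $\Psi$ and $v$ satisfy $Nw_{,k}[\Psi]=(N\cG v)'$. By Eq.~(\ref{wv}), $\Psi-\Psi_v$ obeys $w_{,k}=0$ and defines the pair $X=(n-av,\varphi-\phi'v)$. Inserting Eq.~(\ref{shift}) into Eq.~(\ref{EL}) and completing the square, we obtain
\begin{equation}
\cE_L[\Psi]=\cI_L[X]-\int\frac{Nr^2}{\cG}\left[\cR[\Psi]-\frac{(L-2)\cG v}{2r^2}\right]^2+\frac{L(L-2)}4\int\frac{N\cG v^2}{r^2}\,.
\label{key}
\end{equation}

The factors $1/\phi'$ in Eq.~(\ref{IL}) can be removed by integration by parts. As shown in Appendix~\ref{AppB},
\begin{equation}
\cI_L=\int N\left\{\frac{r^2\cH^2}{\cG}\left[D\tau+(\gamma-\lambda)\varphi'\right]^2+\frac{r^2}4\Theta_r\varphi'^2+LA+\Delta\right\},\qquad D\tau=\tau'+2a\tau\,.
\label{reg}
\end{equation}
The quadratic remainder $\Delta$ is independent of $L$ and obeys
\begin{equation}
|\Delta|\leq\frac{C}{r}|X|\left(r|D\tau|+r|\varphi'|+|X|\right),\qquad |X|^2=\tau^2+\varphi^2\,.
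\label{rem}
\end{equation}
Here and below, $c$ and $C$ are positive constants.

We complete the space of pairs in the norm $\|X\|^2=\int N[r^2(D\tau)^2+r^2\varphi'^2+|X|^2]$. Note that
\begin{equation}
\int Nr^2(D\tau)^2=\int\left[Nr^2(\tau'^2+4a^2\tau^2)-2(r^2N')'\tau^2\right],
\end{equation}
where $(r^2N')'/N$ is bounded. Near the horizon, the norm therefore controls the $H^1$ norm of radial functions on a disk. By Rellich's theorem, $\int N|X|^2/r$ is a compact form. Since $\Theta\to1$ at infinity, for each $L>0$ we have
\begin{equation}
\cI_L[X]\geq c\|X\|^2-C\int N|X|^2/r\,.
\label{Gard}
\end{equation}
Let ``ind'' denote the largest dimension of a subspace on which a form is negative definite. Equation (\ref{Gard}) shows that $\ind\cI_L$ is finite. It also shows that a non-negative $\cI_L$ either is coercive or vanishes on some $X\neq0$.

\section{Number of growing modes}
\label{countsec}

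The two squares in Eq.~(\ref{key}) have opposite signs. For $l\geq2$, we will remove the negative one by a choice of $n$, and make the positive one small by a choice of the solution to the constraint.

\subsection{Upper bound}

Let $(\epsilon,k,\varphi)$ be a compactly supported solution of the constraint. Outside its support, the integrand of Eq.~(\ref{EL}) vanishes for every $n$. We may thus choose an $n$ that does not have compact support. We set
\begin{equation}
v=\frac{y}{N\cG}\,,\qquad n=\frac1{\cF}\left(\frac{y'}{N}-\cG\epsilon-Q_{01}\varphi\right),
\end{equation}
so that $Nw_{,k}=(N\cG v)'$. By Eq.~(\ref{R0}), the negative square vanishes if
\begin{equation}
\left(\frac{y'}{r\cF}\right)'-\frac{L-2}{2r^3\cH}\,y=S_1\,,
\end{equation}
where $S_1$ is compactly supported and linear in $(\epsilon,k,\varphi)$. The homogeneous equation has a positive decreasing solution, and its nontrivial solutions with $y(0)=0$ are unbounded. Hence there is a unique bounded solution with $y(0)=0$.

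Near the horizon, $y$ is odd in $\rho$ and $\cF-\cG=\cO(\rho^2)$. This gives $v=v_0+\cO(\rho^2)$ and $n=v_0/\rho+\cO(\rho)$. At infinity, the equation gives $y'=\cO(1/r)$, so $v=\cO(1)$ and $n=\cO(1/r)$. The braces in Eq.~(\ref{shift}) then vanish at infinity and equal $N_1U_0v_0^2/2$ on the horizon. The right-hand side of Eq.~(\ref{key}) acquires the term $(L-2)N_1U_0v_0^2/2$.

We next replace $X$ by $\chi X$, where the cutoff $\chi$ rises from 0 to 1 in $\delta<\rho<2\delta$ and falls to 0 in $R<r<2R$. In these regions, $\hat n=\chi n$ and $\hat\epsilon=\chi'v$. The outer region contributes $\cO(1/R)$ to Eq.~(\ref{IL}). In the inner region, $A$ and the two squares in $E$ are bounded, because $X$, $n-(a+\gamma\phi')v$, and $\phi'$ are $\cO(\rho)$. They contribute $\cO(\delta^2)$. By Eq.~(\ref{Lam}), the last term of $E$ gives
\begin{equation}
-\int_\delta^{2\delta}\rd\rho\,Nr^2\Lambda\,nv\,\chi\chi'\ \to\ -\frac32N_1U_0v_0^2\,.
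\end{equation}
Altogether, for $\delta\to0$ and $R\to\infty$,
\begin{equation}
\cV_L=\lim\cI_L[\chi X]+\frac{L(L-2)}4\int\frac{N\cG v^2}{r^2}+\frac{L+1}2N_1U_0v_0^2\,.
\end{equation}
The last two terms are non-negative. The construction is linear, and the limit is uniform on the unit sphere of any finite-dimensional space. Therefore $\ind\cV_L\leq\ind\cI_L$.

\subsection{Lower bound}

Conversely, take a compactly supported pair $X=(n,\varphi)$, fix $\epsilon$ by $w_{,k}=0$, and put $\Psi=(n,\epsilon,k,\varphi)+\Psi_v$. By Eqs.~(\ref{EL}) and (\ref{wv}), the constraint reads
\begin{equation}
(r^3\cH k')'-\frac{L-2}2r\cF k=S_2+\frac L2(r\cH v)'\,,
\end{equation}
where $S_2$ is compactly supported and linear in $X$. It has a compactly supported solution $k$ precisely when
\begin{equation}
\frac L2\int r\cH k_i'\,v=\int k_iS_2\qquad(i=1,2)\,,
\label{mom}
\end{equation}
where $k_1,k_2$ are independent homogeneous solutions.

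For a homogeneous solution $\bar k\neq0$, the functional $v\mapsto\int r\cH\bar k'v$ is bounded in the norm $(\int N\cG v^2/r^2)^{1/2}$ only if $\int r^4\cH^2\bar k'^2/(N\cG)$ is finite. If $\bar k'(0)\neq0$, this integral diverges at the horizon. If $\bar k'(0)=0$, then $|\bar k|$ increases, so $r^3|\bar k'|\geq cr^2$ at large $r$ and the integral diverges at infinity.

No nontrivial combination of the two functionals in Eq.~(\ref{mom}) is therefore bounded. Their graph has zero orthogonal complement in $L^2\times\mathbb R^2$, so it is dense. We can thus satisfy Eq.~(\ref{mom}) approximately by a compactly supported $v$ of arbitrarily small norm. Adding small multiples of two fixed test functions makes it exact.

Equation (\ref{key}) now shows that $\cV_L$ exceeds $\cI_L[X]$ by at most an arbitrarily small amount. Doing this for a basis of a negative subspace of $\cI_L$ and extending linearly, we obtain $\ind\cV_L\geq\ind\cI_L$.

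\subsection{Growing modes}

Let $H$ be the differential operator that represents $\cV_L$ in the $L^2$ space with weight ${\bm K}$. We have shown that $\cV_L$ has a maximal negative subspace with a finite basis $\vec e_i$. The $\cV_L$-orthogonal projection $P$ onto it is bounded in $L^2$, since it is given by scalar products with $H\vec e_i$. As $\cV_L[\vec{\cal X}]\geq\cV_L[P\vec{\cal X}]$, the operator $H$ is bounded below. By the min-max principle, the negative spectrum of its Friedrichs extension consists of exactly $\ind\cV_L$ eigenvalues, counted with multiplicity. Each gives a growing mode.

There are no others. Let $\vec{\cal X}$ be a square-integrable solution of $H\vec{\cal X}=\mu\vec{\cal X}$. Both ends lie at infinite tortoise distance $r_*=\int\rd\rho/N$, so we can take cutoffs $\chi\to1$ with $\sup|\rd\chi/\rd r_*|\to0$. The radial speeds are bounded, and hence $\cV_L[\chi\vec{\cal X}]={\rm Re}\,\mu\,\|\chi\vec{\cal X}\|_{L^2}^2+o(1)$. Thus $\vec{\cal X}$ lies in the form domain and is an eigenfunction of the Friedrichs extension.

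We have proved that, for every background obeying (\ref{assume}),
\begin{equation}
\cN_l=\ind\cI_{l(l+1)}<\infty\qquad(l\geq2)\,.
\label{count}
\end{equation}

\subsection{Monopole and dipole}

For $l=0$ or $1$, stability means that the radial Schr\"odinger operator has no negative spectrum, i.e., $\cV_L\geq0$. We show that this implies $\cI_L\geq0$.

Given a compactly supported $X$, consider the perturbation $(\hat n,\hat\epsilon,k,0)$. For any $k$, its energy is at most $\cI_L[X]$. For $L=2$, this is immediate from Eq.~(\ref{EL}). For $L=0$, it follows from the same equation after undoing the radial displacement. By Eq.~(\ref{E0}), the constraint is satisfied if
\begin{equation}
\left(\frac{rk}N\right)'=\frac{rm\hat\epsilon}{2N\cH}\quad(l=0)\,,\qquad
\left[r^3(m\hat\epsilon-2\cH k')\right]'=-r^3\Lambda\hat\epsilon\quad(l=1)\,.
\end{equation}
We integrate outward, starting from zero. The differentiated quantity is constant at large $r$. We cut this constant off in $R<r<2R$ and redefine $\hat\epsilon$ there by the same equation.

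In that region $\hat\epsilon=\cO(1/R)$ and $k'=\cO(1/R^2)$, where we used $r^3\Lambda\geq c$. For $l=0$, we also have $k=\cO(1/R)$. For $l=1$, only $k'$ enters and a constant $k$ is a gauge mode. The result is a compactly supported solution of the constraint, up to gauge, and the energy has changed by $\cO(1/R)$. Letting $R\to\infty$ gives $\cI_L[X]\geq0$.

\section{Hierarchy of angular instabilities}
\label{hiersec}

\subsection{Ordering of multipoles}

Suppose that the BH is stable for one multipole $l_0\geq0$. By Sec.~\ref{countsec}, $\cI_{L_0}\geq0$, where $L_0=l_0(l_0+1)$. Since $\cI_L$ is linear in $L$, for $L_0<L<\tilde L$ we have
\begin{equation}
(L-L_0)\,\cI_{\tilde L}=(\tilde L-L_0)\,\cI_L-(\tilde L-L)\,\cI_{L_0}\,.
\label{conv}
\end{equation}
Every negative subspace of $\cI_L$ is thus a negative subspace of $\cI_{\tilde L}$. Equation (\ref{count}) gives $\cN_{l+1}\geq\cN_l$ for $l\geq\max(l_0,2)$. In particular, {\it if the BH is stable for $l=0$ or for $l=1$, then}
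\begin{equation}
\cN_2\leq\cN_3\leq\cN_4\leq\cdots\,.
\label{mono}
\end{equation}

We assume this from now on, so that $L_0=0$ or $2$. If $\Theta\geq0$ everywhere, then $\cI_L\geq\cI_{L_0}$ and all the numbers in Eq.~(\ref{mono}) vanish. If $\Theta<0$ on an interval, we can place there any number of disjoint test functions with $\tau=0$. They are all negative directions for large $L$, so $\cN_l\to\infty$. The unstable multipoles $l\geq2$ are then exactly those with
\begin{equation}
l(l+1)>L_0+\inf\left\{\frac{\cI_{L_0}[X]}{-\int NA}\ :\ \int NA<0\right\}.
\end{equation}

Next, consider a branch of such BHs labeled by $\phi_0$, with $\Theta>0$ at its lower end. The background, including its expansions at the horizon and at infinity, is taken to depend smoothly on $\phi_0$. With $\rho/r_h$ as the coordinate, the forms (\ref{reg}) then depend continuously on $\phi_0$ in norm. We define
\begin{equation}
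\phi_\infty=\inf\{\phi_0:\Theta<0\ \text{somewhere}\}\,,\qquad \phi_{l,j}=\inf\{\phi_0:\cN_l>j\}\,.
\end{equation}
The preceding results show that $\phi_{l,j}$ is nonincreasing in $l$ and tends to $\phi_\infty$.

At $\phi_0=\phi_{l,0}$, the form $\cI_L$ is non-negative. It is not coercive, because coercivity is an open condition. By Eq.~(\ref{Gard}), it vanishes on some $X\neq0$. If $\cI_{L_0}[X]$ also vanished, $X$ would minimize both forms and solve both Euler-Lagrange equations. Their difference gives $\tau=\Theta\varphi=0$. Then $X$ would vanish at large $r$, and hence everywhere by uniqueness for ordinary differential equations.

Thus $\cI_{L_0}[X]>0$, and Eq.~(\ref{conv}) gives $\cI_{\tilde L}[X]<0$. This inequality persists for slightly smaller $\phi_0$. Hence the thresholds reached on the branch are strictly ordered:
\begin{equation}
\phi_\infty<\phi_{l+1,0}<\phi_{l,0}\quad(l\geq2)\,,\qquad \lim_{l\to\infty}\phi_{l,0}=\phi_\infty\,.
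\label{order}
\end{equation}

\subsection{Onset for large multipoles}

Suppose that, for $\phi_0=\phi_\infty$, the function $\Theta$ vanishes at a single point $\rho_c\geq0$ with radius $r_c$, and that this zero is nondegenerate:
\begin{equation}
\Theta=\Theta_2\frac{(\rho-\rho_c)^2}{r_c^2}-\Theta_1(\phi_0-\phi_\infty)+\cdots\,,\qquad \Theta_1>0\,,\quad\Theta_2>0\,.
\label{nondeg}
\end{equation}
We put $\phi_0=\phi_\infty+\nu_l/l$ with $\nu_l\to\nu$, and $\rho=\rho_c+r_cx/\sqrt l$. Then $L\Theta/l\to\Theta_2x^2-\nu\Theta_1$ locally uniformly, and
\begin{equation}
\frac{LA}{l}\geq c\,l\tau^2+\left[c\min(x^2,l)-C\right]\varphi^2
\label{tight}
\end{equation}
everywhere. After a constant rescaling, the measure $N\rd\rho$ tends to $\rd\mu=x\,\rd x$ on $x>0$ if $\rho_c=0$. It tends to $\rd\mu=\rd x$ on the real line if $\rho_c>0$.

For $\tau=0$ and a fixed test function $\varphi(x)$, the form $4\cI_L/l$ in the rescaled measure converges to
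\begin{equation}
\cI_\infty=\int\rd\mu\left[p\left(\frac{\rd\varphi}{\rd x}\right)^2+(\Theta_2x^2-\nu\Theta_1)\varphi^2\right],\qquad
p=\left[\Theta_r+\frac{4\cH^2}{\cG}(\gamma-\lambda)^2\right]_{\rho_c}.
\label{osc}
\end{equation}
Hence $\liminf\cN_l\geq\ind\cI_\infty$.

For the opposite bound, suppose that $\cN_l\geq d$ along a sequence of multipoles. Choose $d$ pairs $X$ that span a negative subspace and are orthonormal in the rescaled $L^2$ norm. Equations (\ref{reg}), (\ref{rem}), and (\ref{tight}) bound their derivative terms uniformly. They also bound the integrals of $l\tau^2$ and $\min(x^2,l)\varphi^2$.

Therefore $\tau\to0$, and the rescaled $D\tau$ tends weakly to zero. By Rellich's theorem and the bound on the tails, a subsequence of the functions $\varphi$ converges in $L^2$ to $d$ orthonormal functions. The contribution of $\Delta$ is $\cO(l^{-1/2})$. Weak lower semicontinuity of the non-negative terms gives $\cI_\infty\leq0$ on the span of the limits. Thus $d$ is at most the number of nonpositive eigenvalues of $\cI_\infty$.

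For $\rho_c>0$, Eq.~(\ref{osc}) is a one-dimensional oscillator. For $\rho_c=0$, it is a two-dimensional oscillator with zero angular momentum. In the latter case, test functions that vanish near $x=0$ are dense, by a logarithmic cutoff. The eigenvalues are $d_c(2j+1)\sqrt{p\Theta_2}-\nu\Theta_1$, where $d_c=1$ and $2$, respectively. The two bounds agree unless one of the eigenvalues vanishes, and $\cN_l=0$ for $\phi_0\leq\phi_\infty$. We conclude that
\begin{equation}
\phi_{l,j}=\phi_\infty+\frac{d_c\sqrt{p\,\Theta_2}}{\Theta_1}\,\frac{2j+1}{l}+o(l^{-1})\,,\qquad
d_c=\begin{cases}2&(r_c=r_h)\,,\\1&(r_c>r_h)\,.\end{cases}
\label{onset}
\end{equation}

The exponent is 1 for all coupling functions. Under the condition (\ref{nondeg}), the exponents near $0.8$ in Ref.~\cite{hier} can therefore describe only a finite range of $l$. Equation (\ref{onset}) also predicts that successive growing modes of one multipole appear at distances from $\phi_\infty$ in the asymptotic ratio $1:3:5:\cdots$.

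\section{Thresholds in EsGB and EsGBR theories}
\label{modelsec}

We now evaluate $\Theta$, $p$, and $\Theta_2$ on the horizon. These quantities are unchanged by $(U,\xi,\phi)\to(U/U_0,\xi/U_0,\phi/\sqrt{U_0})$, so we set $U_0=r_h=1$. Let
\begin{equation}
G=\frac{\cF+\cG}2\,,\qquad B=\frac{K_{02}+K_{12}}2\,,\qquad s=\frac{\phi''+a\phi'}2\,,\qquad u=\frac{U''+aU'}2\,.
\end{equation}
The differences $\cF-\cG$ and $K_{02}-K_{12}$ are $\cO(\rho^2)$, and $\Theta$ is symmetric under the exchange of the directions 0 and 1. Up to errors $\cO(\rho^4)$, we therefore have
\begin{align}
&K_{23}G+2B\cH=u+2bU'\,,\qquad K_{01}\cH+2BG=2u+bU'+\phi'^2/4\,,\label{h1}\\
&s+b\phi'+U_{,\phi}(K_{01}+4B+K_{23})+4\xi_{,\phi}(K_{01}K_{23}+2B^2)=0\,,\label{h2}\\
&\Theta=1+\frac{4Q_{01}(U_{,\phi}+4\xi_{,\phi}B)}{G}-\frac{\cH Q_{01}^2}{G^2}\,.\label{h3}
\end{align}
Below, symbols denote horizon values, and $\delta$ denotes the coefficient of $\rho^2$. With $z=-2B$, we have $b=z\rho/2+\cO(\rho^3)$ and $\delta K_{23}=-z/2-z^2/4$.

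\subsection{EsGB theories}

Let $\kappa=0$, $x_1=4\xi_{,\phi}/r_h^2$, and $x_2=4\xi_{,\phi\phi}/r_h^2$. For $\xi=(\eta/8)(\phi^2+\alpha\phi^4)$ and $\bar\eta=\eta/r_h^2$, these are $x_1=\bar\eta\phi_0(1+2\alpha\phi_0^2)$ and $x_2=\bar\eta(1+6\alpha\phi_0^2)$. On the horizon, we find $z=G$, $K_{01}=G^2$, $s=-3x_1G^2/2$, and $G=1+3x_1^2G^2/2$. Hence
\begin{equation}
\Theta_r=\frac2G-1\,,\qquad \Theta=3-2G\,,\qquad p=\Theta_r+9x_1^2G\,.
\end{equation}
The threshold $\Theta=0$ corresponds to $G=3/2$, $x_1^2=4/27$, and $p=7/3$.

At this point, $\delta K_{23}=-21/16$, $\delta\cH=3/8$, and $\delta G=-x_1\delta s-27x_2/16$. Equations (\ref{h1}) and (\ref{h2}) give
\begin{equation}
\delta B=\frac{81}{64}-\frac{\delta G}2\,,\qquad \delta K_{01}=3\,\delta G-\frac{135}{32}\,,\qquad \delta G=-6-\frac{243}{32}x_2\,.
\end{equation}
Equation (\ref{h3}) then yields
\begin{equation}
\Theta_2=\frac72+\frac{27}8x_2-\frac43\delta G=\frac{23+27x_2}2\,.
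\end{equation}
If $x_2<-23/27$, then $\Theta$ is already negative just outside the horizon, and its horizon value does not locate the threshold. Minima of $c_{\Omega-}^2$ away from the horizon have been seen numerically for an exponential coupling \cite{Zou}.

When Eq.~(\ref{nondeg}) holds with $r_c=r_h$, we use $\rd\Theta/\rd\ln|x_1|=-6$ in Eq.~(\ref{onset}). The mode $(l,j)$ then appears at
\begin{equation}
\frac{4|\xi_{,\phi}(\phi_0)|}{r_h^2}=\frac{2}{\sqrt{27}}\left[1+\sqrt{\frac{7(23+27x_2)}{54}}\,\frac{2j+1}l+o(l^{-1})\right].
\end{equation}

\subsection{EsGBR theories}

Let $\xi=\eta\phi^2/8$ and $\kappa=-\beta\phi^2/16$, with $\eta,\beta>0$. This $\beta$ is that of Ref.~\cite{MMT} and four times that of Ref.~\cite{hier}. In our units, $4\xi=-qU+{\rm constant}$ and $\phi'^2=\omega(U)U'^2$ with $\omega_{,U}>0$. In terms of the original parameters, the horizon values are
\begin{equation}
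q=\frac{8\bar\eta}\beta\,,\qquad \omega=\frac{4(16-\beta\phi_0^2)}{\beta^2\phi_0^2}\,.
\end{equation}
As in Ref.~\cite{MMT}, we work in the regime $64+\beta(3\beta-4-24\bar\eta)\phi_0^2>0$, i.e., $\omega+3(1-q)>0$.

On the horizon, $G=1+qu$, $z=G-u$, and $K_{01}=2u+zG$. We put $t=qz$, $g=1-1/G$, and $e=t+3g-1$, so that $1-q=(1-t)/G$. Equation (\ref{h2}) becomes
\begin{equation}
\omega u=\frac32tz-3(1-z)\,,\qquad\text{or}\qquad (G-1)\left[\omega+3(1-q)\right]=\frac32t^2\,.
\label{om}
\end{equation}
Hence $G>1$ and $u>0$. We also obtain $Q_{01}=-eGU_{,\phi}$ and
\begin{equation}
\omega\Theta=\omega-3e(1+t+g)\,,\qquad \omega\Theta_r=\omega+\frac{3(1-t^2)}G\,,\qquad \omega p=\omega\Theta_r+\frac{9(t+g)^2}G\,.
\label{thR}
\end{equation}
Eliminating $\omega$ between $\Theta=0$ and Eq.~(\ref{om}) gives $(3g-1)t^2+2g(5g-1)t+2g^2(3g+1)=0$. With $\vartheta=t/g$, the threshold is the rational curve
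\begin{equation}
g=\frac{\vartheta^2+2\vartheta-2}{3\vartheta^2+10\vartheta+6}\,,\qquad
\omega=\frac{3(\vartheta+2)^2(\vartheta^2-6)(\vartheta^2+4\vartheta+2)}{(3\vartheta^2+10\vartheta+6)^2}\,,\qquad
q=1-(1-g)(1-g\vartheta)\,.
\label{curve}
\end{equation}
The condition $\omega>0$ requires $\vartheta>\sqrt6$. The end point $\vartheta\to\sqrt6$ corresponds to $\beta\to\infty$ at fixed $\beta\phi_0^2$, where $8\bar\eta/\beta\to3-\sqrt6$. Along the whole curve $g<1/3$, so $0<e<t$ and $u/z=G/\vartheta<1$.

At the next order, $\delta\cH=u(1+t)/2$ and $\delta G=u/2+q\,\delta u$. Equation (\ref{h1}) gives
\begin{equation}
2\,\delta B=(1-q)\delta u+b_0\,,\qquad \delta K_{01}=(1+2t)\delta u+a_0-Gb_0\,,
\end{equation}
where
\begin{equation}
a_0=u\left[z+\frac{\omega u}4-\frac{1+t}2K_{01}\right],\qquad b_0=\frac{3+t}2zu+\frac{Gz-u}2+\frac{Gz^2}4\,.
\end{equation}
Equations (\ref{h2}) and (\ref{h3}) then lead to
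\begin{align}
-\omega\Theta_r\,\delta u&=\frac12\omega zu+\frac34\omega_{,U}u^2-eG\,\delta K_{23}+\frac{1-t}Ga_0+(1+2t)b_0\,,\label{du}\\
\omega\Theta_2&=\frac12\omega_{,U}u-\frac{6q}G(1+t+t^2-3g^2)\delta u+\frac{2+t+e}G\left[2q(Gb_0-a_0)+eu\right]+e(2qb_0-e\,\delta\cH)\,.\label{T2}
\end{align}

The sign of $\Theta_2$ can be fixed for all $\beta$. Since $u<z$, we have $b_0>(3+t)zu/2$. Equation (\ref{om}) and $K_{01}>z$ give $a_0<5zu/4<b_0$. For $t\geq1$, it follows that $(1-t)a_0/G\geq-(t-1)b_0$. For $t<1$, we have $(1-t)a_0/G>-uK_{01}/(2G)>-3zu/2>-b_0$. In both cases, the right-hand side of Eq.~(\ref{du}) is positive, so $\delta u<0$. Moreover, $e\,\delta\cH<qzu(1+t)/2<qb_0$. Every term in Eq.~(\ref{T2}) is thus positive.

A zero of $\Theta$ on the horizon is therefore always a nondegenerate local minimum in this model. That it is the first zero along the branch is a global property, which was found numerically in Ref.~\cite{MMT}. When this is the case and $\Theta_1>0$, the mode $(l,j)$ appears at
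\begin{equation}
\Theta(r_h)=-2\sqrt{p\,\Theta_2}\,\frac{2j+1}{l}+o(l^{-1})\,,
\end{equation}
with $p$ and $\Theta_2$ given by Eqs.~(\ref{thR})--(\ref{T2}).

\section{Conclusions}
\label{consec}

We have studied the angular instability of scalarized BHs at finite multipoles. In Secs.~\ref{enesec} and \ref{countsec}, we proved under the conditions (\ref{assume}) that the growing even-parity modes with $l\geq2$ are counted by the static form (\ref{reg}), which is linear in $l(l+1)$. The count remains exact when $c_{\Omega-}^2$ is negative.

In Sec.~\ref{hiersec}, we showed that stability of the monopole or of the dipole forces the number of growing modes to be nondecreasing in $l$. A quadrupole instability of such a BH is therefore accompanied by instabilities of all higher multipoles. Along a branch, these set in strictly earlier, and their thresholds accumulate at the angular Laplacian threshold. This establishes the expectation of Ref.~\cite{MMT} and the hierarchy observed in Ref.~\cite{hier}. At a nondegenerate threshold, the accumulation follows the law (\ref{onset}). In Sec.~\ref{modelsec}, we evaluated its ingredients from horizon data.

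The ratio $1:3:5$ and the coefficients of $1/l$ can be tested with existing spectral codes. The stability of the dipole reported in Ref.~\cite{hier} and the extension to rotating BHs remain to be understood analytically.

\appendix

\section{Propagation speeds}
\label{AppA}

Here we derive the special cases we need of the characteristic equation studied by Reall \cite{Reall}. Let $(i,j,k,h)$ be a permutation of $(0,1,2,3)$, and let $(C_0,C_1,C_2,C_3)=(\cG,\cF,\cH,\cH)$. Repeated indices are not summed. The second-derivative terms of the linearized $hh$ equation and of the scalar equation are
\begin{equation}
\sum_{k\neq h}\left(C_k\,\delta K_{ij}-Q_{ij}\nabla_k\nabla^k\delta\phi\right),\qquad \square\delta\phi+2\sum_{i<j}Q_{kh}\,\delta K_{ij}\,,
\label{diag}
\end{equation}
where $\delta$ now denotes a linear perturbation. For $\Psi$, the terms with angular derivatives are $\delta K_{0i}=-n\nabla_i\nabla^iY$ and $\delta K_{1i}=-\epsilon\nabla_i\nabla^iY$ for $i=2,3$, and $\delta K_{23}=LkY/r^2$. These give the form $w$.

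Consider a wave with squared speed $y$ in the spatial direction $j$. Let $\zeta_k,\zeta_h$ be the relative changes of the two transverse lengths, and let $Z=\delta K_{0j}$. We set $q_j=C_0-yC_j$, $n_k=Q_{0k}-yQ_{jk}$, and $n_h=Q_{0h}-yQ_{jh}$. For unit wavenumber, Eq.~(\ref{diag}) gives
\begin{align}
&C_kZ+q_j\zeta_k+n_k\delta\phi=0\,,\qquad C_hZ+q_j\zeta_h+n_h\delta\phi=0\,,\notag\\
&C_h\zeta_k+C_k\zeta_h+Q_{kh}\delta\phi=0\,,\qquad Q_{kh}Z+n_h\zeta_k+n_k\zeta_h=(1-y)\delta\phi/2\,.
\end{align}
The determinant vanishes when
\begin{equation}
{\cal Q}(y)\equiv(1-y)q_j+4n_kn_h-\frac{(q_jQ_{kh}-C_hn_k-C_kn_h)^2}{C_kC_h}=0\,.
\end{equation}
For $j=1$, it factorizes as ${\cal Q}=(\cG-y\cF)(\Theta_r-y\Theta_t)$. For $j=2$, the coefficient of $y^2$ is $\cH\Theta_t>0$, and
\begin{equation}
{\cal Q}(0)=\cG\Theta\,,\qquad {\cal Q}(\cG/\cH)=-\frac{(C_hn_k-C_kn_h)^2}{C_kC_h}\leq0\,.
\end{equation}
The roots are therefore real, with $c_{\Omega+}^2\geq\cG/\cH$ and $c_{\Omega+}^2c_{\Omega-}^2=\cG\Theta/(\cH\Theta_t)$.

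On the horizon of an EsGB BH, ${\cal Q}=(2/G-1)y^2-(3G-1)y+G(3-2G)$. For $\alpha=-10$, $\bar\eta=1.0257$, and $\phi_0=0.15$, its roots are $1.30$ and $0.78$, which are the values quoted in Ref.~\cite{MMT}.

\section{Second variation of the static action}
\label{AppB}

For spherical configurations, the action per unit time and solid angle is $\frac12\int{\cal L}$, where
\begin{equation}
{\cal L}=Ne^n\Big\{2Ue^\epsilon+8\xi'\tilde ae^{-\epsilon}+r^2e^{2k}\Big[e^{-\epsilon}\big(2U\tilde b^2+4U\tilde a\tilde b+2U'(\tilde a+2\tilde b)-\tfrac12\phi'^2\big)-8e^{-3\epsilon}\xi'\tilde a\tilde b^2\Big]\Big\}\,,
\label{Lag}
\end{equation}
with $\tilde a=a+n'$ and $\tilde b=b+k'$. We expand it to second order at $\varphi=0$. By the background equations, the $n\epsilon$ term vanishes, and the terms in $n^2,nn'$ and in $k^2,kk'$ form total derivatives. The terms mixing $k$ with $n$, other than $n'k'$, reduce to $-4Nr^2(a-b)\cH kn'$, which we integrate by parts using Eq.~(\ref{ids}). With $\sigma=n'+(a-b)n$, this gives
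\begin{equation}
\cE_0=\int N\Big\{r^2\left[-\cG k'^2-2k'(\cH\sigma-J\epsilon)+mn'\epsilon\right]-(U-12r^2ab^2\xi')\epsilon^2+2k(\cF n+\cG\epsilon)\Big\}\,.
\label{E0}
\end{equation}
We complete the square first in $k'$ and then in $\sigma$, using
\begin{equation}
\frac J\cH-\frac{\cG m}{2\cH^2}=a+\gamma\phi'\,,\qquad
\frac{Jm}\cH-\frac{\cG m^2}{4\cH^2}-\frac U{r^2}+12ab^2\xi'=\frac14\Theta_r\phi'^2\,.
\end{equation}
The second relation is equivalent to Eq.~(\ref{e1}). The result is Eqs.~(\ref{EL}) and (\ref{Edef}).

To obtain Eq.~(\ref{reg}), we note that
\begin{equation}
\cI_L=\cE_0+\int\frac{Nr^2\cR^2}\cG+L\int NA\qquad\text{for}\quad k=w_{,k}=0\,.
\end{equation}
Expanding Eq.~(\ref{Lag}) directly with $\varphi\neq0$ introduces no factor $1/\phi'$. The terms quadratic in derivatives can be read from Eq.~(\ref{Edef}) as $Nr^2[(\cH^2/\cG)(n'+\gamma\varphi')^2+\Theta_r\varphi'^2/4]$. It remains to examine the two ends.

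Near the horizon, only $a$ is unbounded. We write ${\cal L}=Ne^n(M\tilde a+V)$, where $M=e^{-\epsilon}W'-8e^{-3\epsilon}\xi'r'^2$, $W=2Ur^2+8\xi$, and $V$ contains neither $a$ nor $n$. Let subscripts denote orders in the perturbation, and let $T=n'+a(n-\epsilon)$. Up to a total derivative,
\begin{equation}
{\cal L}_2=N\left[M_1T+a(M_2+\epsilon M_1)+nV_1+V_2\right].
\end{equation}
Apart from terms with a factor $r'^2$, we have $M_2+\epsilon M_1=W_2'-\epsilon^2W_0'/2$. The product $aW_0'$ is bounded, and $NaW_2'$ integrates by parts to $NK_{01}W_2$. Similarly, $\cR$ equals $\cH T+Q_{02}\varphi'$ plus bounded multiples of $X$, since $Q_{02}-Q_{12}=\cO(\rho^2)$. Thus $n'$ and the pole of $a$ enter only through $T$. Finally, $n-\epsilon=2\tau+\cO(\rho^2)X$, so $T=D\tau-\lambda\varphi'+\cO(\rho)X$.

At large distances, the terms from the second variations of $U$ and $\xi$ integrate by parts to $\varphi^2$ times the background curvature. The coefficients of the integrand, as a form in $(rX',X)$, then differ by $\cO(1/r)$ from those in flat space with $\phi=0$. There, $\epsilon=-n$ and $\cR=n'$, and the integrand is $r^2(n'^2+\varphi'^2/4)+LA-(rn^2)'$. We drop the total derivative and join the integrations by parts at the two ends with a smooth cutoff. This gives Eqs.~(\ref{reg}) and (\ref{rem}).

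\end{document}
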